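\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ld}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Holonomy singularities of Yang-Mills-Higgs fields in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

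\begin{abstract}
We develop a regularity theory for Yang-Mills-Higgs fields which are singular along a submanifold of codimension two and have arbitrary limit holonomy around it. The base has any dimension $n\ge3$, the structure group is any compact Lie group, and the fiber is any closed Riemannian manifold. Under a scale invariant smallness condition, the field differs from a flat model by a bounded term, and its curvature and covariant derivative obey sharp estimates whose exponents are read off from the holonomy. We deduce a partial regularity theorem for stationary fields and a compactness theorem for singular Yang-Mills connections.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed Riemannian manifold of dimension $n\ge3$. Let $G$ be a compact Lie group with a bi-invariant metric, acting by isometries on a closed Riemannian manifold $M$. Given a principal $G$-bundle $\PP$ over an open subset of $X$, a connection $A$ on $\PP$ and a section $u$ of $\PP\times_GM$, the \emph{Yang-Mills-Higgs (YMH)} energy is
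\[ E(A,u)=\int\big(|F_A|^2+|\n_Au|^2\big)\,dv. \]
We take the Higgs potential to be zero. The critical points are the \emph{YMH fields}, that is, the solutions of
\begin{equation}\label{EL}
\n_A^*\n_Au=0,\qquad d_A^*F_A+u^*\n_Au=0,
\end{equation}
where $\langle u^*\n_Au,b\rangle=\langle\n_Au,b\cdot u\rangle$. They include Yang-Mills connections ($M$ is a point) and harmonic maps ($G$ is trivial).

Much is known about singularities that can be removed. The basic results are those of Sacks and Uhlenbeck \cite{SaU} for harmonic maps on surfaces and of Uhlenbeck \cite{U1} for Yang-Mills fields in dimension four. In higher dimensions, Price's monotonicity formula \cite{Pr} led to the compactness theory of Nakajima \cite{Na} and Tian \cite{Ti}. Singular sets of codimension four were treated by Tao and Tian \cite{TT} and by Smith and Uhlenbeck \cite{SmU}. For a curved fiber, point singularities in dimensions $n\ge3$ are studied in \cite{CS2,Ch}.

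In codimension two the connection can have holonomy around the singular set, and then the singularity persists. Such connections underlie the work of Kronheimer and Mrowka on embedded surfaces \cite{KM}. They also arise from hyperbolic monopoles \cite{At}, parabolic bundles \cite{Bi} and degenerating Riemann surfaces \cite{So}. Sibner and Sibner \cite{SS} classified $SU(2)$ connections with finite energy in dimension four by their limit holonomy, and R{\aa}de \cite{Ra} found the optimal curvature estimate for the Yang-Mills ones. Chen and Song \cite{CS1} obtained the sharp decay of YMH fields at a puncture of a surface. Each of these theorems is set in a conformally invariant dimension. Outside complex geometry, we know of no regularity theory at a holonomy singularity for Yang-Mills fields when $n>4$, or for a curved fiber when $n>2$. The purpose of this paper is to provide one in every dimension.

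\medskip

Fix a closed embedded submanifold $\Si\subset X$ of codimension two. Near $\Si$ we use Fermi coordinates $(y,z)$, with $y\in\Si$ and $z=re^{i\theta}$, so that $r=\dist(\cdot,\Si)$. Let $\Hol(A;y,r)$ be the conjugacy class of the holonomy around the circle $\{y\}\times\{|z|=r\}$. If $F_A\in L^2$, then $\Hol(A;y,r)$ converges as $r\to0$, for almost every $y$, to a class $[h]$ which is locally independent of $y$ (Lemma~\ref{L:hol}). This is the \emph{limit holonomy}. For an orthogonal transformation $\mathsf h$ put
\[ \de(\mathsf h)=\min\{|\beta| : e^{2\pi i\beta}\neq1\text{ is an eigenvalue of }\mathsf h\}\in(0,\tfrac12],\qquad \de(\mathrm{id})=1. \]

\begin{theorem}\label{T1}
For each conjugacy class $[h]$ there are positive constants $\ep_0,R_0,c,C,C_k$, depending only on $[h]$, $G$, $M$ and $(X,g,\Si)$, with the following property. Let $x_0\in\Si$ and $R\le R_0$. Let $(A,u)$ be a smooth YMH field on $B_R(x_0)\setminus\Si$ with limit holonomy $[h]$, such that
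\begin{equation}\label{small}
\rho^{4-n}\int_{B_\rho(x)}|F_A|^2+\rho^{2-n}\int_{B_\rho(x)}|\n_Au|^2\le\ep^2\le\ep_0^2
\end{equation}
for all balls $B_\rho(x)\subset B_R(x_0)$ centered on $\Si$. Then the following hold on $B_{cR}(x_0)\setminus\Si$.
\begin{enumerate}
\item There is a flat connection $A_0$ with holonomy $h$ such that $|A-A_0|\le C\ep/R$. In an $A_0$-parallel frame, $u$ converges as $r\to0$ to a Lipschitz map $p$ from $\Si$ to the fixed point set of $h$ in $M$.
\item Let $\de_G=\de(\Ad_h)$ and $\de_M=\de(dh|_{T_{p(x_0)}M})$. For every $k\ge0$,
\[ R^2r^k|\n_A^kF_A|\le C_k\ep\Big(\frac rR\Big)^{\de_G-1},\qquad R\,r^k|\n_A^{k+1}u|\le C_k\ep\Big(\frac rR\Big)^{\de_M-1}. \]
\item The remaining components of $F_A$ other than $F_A(\p_{y_i},\p_{z_j})$, and the tangential derivatives of $u$, are bounded:
\[ R^2|F_A(\p_{y_i},\p_{y_j})|+R^2|F_A(\p_{z_1},\p_{z_2})|+R\,|\n_Au(\p_{y_i})|\le C\ep. \]
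\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Both exponents are optimal, and $\ep_0$ cannot be chosen independently of $h$. See Section~\ref{S:ex}.
\item The exponent $\de_M$ is intrinsic. It is at least as large as the exponent of \cite{CS1}, which is computed from an equivariant embedding of $M$.
\item The group $G$ may be disconnected. For finite $G$ the theorem concerns harmonic maps with monodromy around $\Si$.
\end{enumerate}
\end{rem}

Call $x\in\Si$ a \emph{regular point} if $|F_A|+|\n_Au|\le Cr^{\tau-1}$ near $x$ for some $\tau>0$. Theorem~\ref{T1} applies on small balls around such a point. Call a field of finite energy \emph{stationary} if its energy is critical under compactly supported diffeomorphisms which preserve $\Si$; see \eqref{stat}. We do not ask for criticality under motions of $\Si$.

\begin{theorem}\label{T2}
Let $U\subset X$ be open and let $(A,u)$ be a smooth YMH field with finite energy on $U\setminus\Si$. Let $S\subset\Si\cap U$ be the relatively closed set of points which are not regular.
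\begin{enumerate}
\item The field is stationary in $U\setminus S$.
\item If it is stationary in $U$, then $\HH^{n-2}(S)=0$. More precisely, after adjusting the constants, \eqref{small} may be replaced in Theorem~\ref{T1} by the single inequality
\[ R^{2-n}\int_{B_R(x_0)}\big(|F_A|^2+|\n_Au|^2\big)\le\ep^2\le\ep_0^2. \]
\item Let $M$ be a point. If $A$ is stationary in $U$, then \eqref{small} may be replaced by $R^{4-n}\int_{B_R(x_0)}|F_A|^2\le\ep^2\le\ep_0^2$, and $\HH^{n-4}(S)=0$ for $n\ge5$. For $n=3,4$ the set $S$ is empty, with no assumption of stationarity.
\end{enumerate}
\end{theorem}

The last sentence gives R{\aa}de's estimate for every compact group. In general some hypothesis like stationarity is needed, since Rivi\`ere \cite{Ri} constructed harmonic maps $B^3\to S^2$ of finite energy whose singular set is a segment. Our third result extends the compactness theorem of Uhlenbeck and Nakajima to connections with holonomy. The metric is smooth across $\Si$, in contrast with the orbifold metrics used in \cite{KM}.

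\begin{theorem}\label{T3}
Let $A_i$ be smooth Yang-Mills connections on $X\setminus\Si$ with bounded energy and the same limit holonomy. Suppose that they are stationary, which is the case if all points of $\Si$ are regular. Then there are a subsequence, a closed set $Z\subset X$ and a Yang-Mills connection $A_\infty$ on $X\setminus(\Si\cup Z)$ with the following properties.
\begin{enumerate}
\item $\HH^{n-4}(Z)<\infty$ if $n\ge4$, and $Z$ is empty if $n=3$.
\item Up to bundle isomorphisms, $A_i\to A_\infty$ smoothly on compact subsets of $X\setminus(\Si\cup Z)$.
\item Every point of $\Si\setminus Z$ is regular for $A_\infty$, the limit holonomy is unchanged, and $|F_{A_i}|^2\to|F_{A_\infty}|^2$ in $L^1_{loc}(X\setminus Z)$.
\end{enumerate}
\end{theorem}

\medskip

The main difficulty is that neither $F_A$ nor $\n_Au$ is expected to be bounded or to lie in $W^{1,2}$. Thus the Bochner inequality for $|F_A|$, which drives the arguments of \cite{Na,SmU}, cannot be carried across $\Si$. We use the first order equations instead, and we never construct a Coulomb gauge at $\Si$.

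The proof has three parts. First, the holonomy of the small circles reduces the structure group to the centralizer of $h$. Parallel transport towards $\Si$ then produces a flat connection $A_0$ for which $|A-A_0|^2$ is small relative to the Laplacian. Second, we approximate $F_A$ at every scale by closed and coclosed forms twisted by $A_0$, whose growth can be computed exactly. Third, the same scheme applies to $\n_Au$ once it has a little higher integrability. This comes from a maximum principle for the angular energy and a weighted Pohozaev identity.

Several ideas are borrowed. The pairing of angular energy with a Pohozaev identity is that of \cite{CS1}. Gauges controlled by a fractional integral of the curvature appear in \cite{TT}, and the Morrey space treatment of the Bochner inequality in Section~\ref{S:pre} is close to \cite{SmU}. The linear theory is in the spirit of Cheeger's $L^2$ Hodge theory \cite{Chg}, and the iteration is Campanato's.

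Section~\ref{S:pre} collects the equations and the estimates away from $\Si$. Section~\ref{S:hol} constructs the flat model, and Section~\ref{S:lin} contains the linear theory. Theorem~\ref{T1} is proved in Section~\ref{S:main}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S:stat}. Section~\ref{S:ex} gives the examples.

\section{Preliminaries}\label{S:pre}

\subsection{Normalization and equations}
The Fermi coordinates centered at $x\in\Si$ are built from normal coordinates $y$ on $\Si$ at $x$ and an orthonormal frame of the normal bundle. Write
\[ Q_\rho(x)=\{|y|<\rho,\ r<\rho\},\qquad Q_\rho^*(x)=Q_\rho(x)\setminus\Si,\qquad Q_\rho=Q_\rho(x_0). \]
We replace $g$ by $\ld^{-2}g$, where $\ld$ is a small fixed multiple of $R$, so that the field is defined on $Q_{100}^*$. By the choice of $R_0$, the number $\ld$ is as small as we wish. Let $g'=g|_\Si+|dz|^2$ be the product metric and $g_0$ the Euclidean metric of the coordinates. Then
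\begin{equation}\label{metric}
|g-g'|\le C\ld r,\qquad |g-g_0|\le C\ld\rho\ \text{ on }Q_\rho(x),\qquad \n r=\p_r,
\end{equation}
and all derivatives of the coefficients of $g$ are $O(\ld)$.

By \cite{MS}, $M$ embeds isometrically and equivariantly into an orthogonal representation $\R^K$ of $G$. Let $\Gamma$ be the second fundamental form. Put $F=F_A$ and $\om=\n_Au$, regarded as a 1-form with values in $\PP\times_G\R^K$. In the new metric,
\begin{equation}\label{sys}
d_AF=0,\qquad d_A^*F=-\ld^2u^*\om,\qquad d_A\om=F\cdot u,\qquad d_A^*\om=-\Gamma(u)(\om,\om),
\end{equation}
and the energy density is $e=|F|^2+\ld^2|\om|^2$. Let $D$ be the projection of $\n_A$ to the tangent spaces of $M$. The Weitzenb\"ock formula gives, for every vector $Y$,
\begin{align}
|(D^*D\om)(Y)|&\le C|\om|^2|\om(Y)|+C(1+|F|)|\om||Y|,\label{Bu}\\
-\Delta|F|&\le C(1+|F|)|F|+C\ld^2|\om|^2.\label{BF}
\end{align}
The first term in \eqref{Bu} comes from $\sum_iR^M(\om_i,\om(Y))\om_i$, and \eqref{BF} holds weakly. For a ball or cylinder of radius $\rho$, whose center will be clear from the context, we write
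\[ [\psi]_\rho=\Big(\rho^{2-n}\int|\psi|^2\Big)^{1/2}. \]

\subsection{Monotonicity}
The stress-energy tensors are
\[ T_u=\tfrac12|\om|^2g-\om\otimes\om,\qquad T=\tfrac12|F|^2g-\langle\iota_\bullet F,\iota_\bullet F\rangle+\ld^2T_u. \]
Away from $\Si$ we have $\dv T=0$ and $|\dv T_u|\le C|F||\om|$. Stationarity means that
\begin{equation}\label{stat}
\int\langle T,\n Y\rangle=0
\end{equation}
for all smooth compactly supported vector fields $Y$ which are tangent to $\Si$ along $\Si$.

\begin{lemma}\label{L:mon}
Consider concentric balls of radii $\rho\le\rho_1\le10$. If they are disjoint from $\Si$, or if they are centered on $\Si$ and the field is stationary, then
\begin{align}
\rho\,[\sqrt e\,]_\rho&\le C\rho_1[\sqrt e\,]_{\rho_1},\label{m1}\\
[\sqrt e\,]_\rho^2&\le C[\sqrt e\,]^2_{\rho_1}+C\int_\rho^{\rho_1}[F]_s^2\,\frac{ds}s.\label{m2}
\end{align}
If they are disjoint from $\Si$, then also
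\begin{equation}\label{m3}
[\om]_\rho\le C[\om]_{\rho_1}+C\int_\rho^{\rho_1}[F]_s\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Use the radial vector field of coordinates centered at the given point, cut off at radius $s$. In Fermi coordinates it is tangent to $\Si$. We have $2\operatorname{tr}T=(n-4)|F|^2+(n-2)\ld^2|\om|^2$, and $2T(\nu,\nu)\le e$ for unit vectors $\nu$. Hence $E(s)=\int_{B_s}e$ satisfies
\[ (1+Cs)\,sE'(s)\ge(n-2-Cs)E(s)-2\int_{B_s}|F|^2. \]
Integration gives \eqref{m2}, and also \eqref{m1} because $|F|^2\le e$. The same computation with $T_u$ gives $\frac d{ds}\big(\exp(Cs)[\om]_s^2\big)\ge-C[F]_s[\om]_s$, which implies \eqref{m3}.
\end{proof}

\subsection{Epsilon regularity away from $\Si$}
We need the Fefferman--Phong inequality \cite{Fe,CF}. If $1<p\le n/2$ and $V\ge0$ satisfies $s^{2p-n}\int_{B_s}V^{2p}\le\ka^{2p}$ for all balls in $\R^n$, then
\begin{equation}\label{FP}
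\|V\phi\|_{L^2}\le C(n,p)\,\ka\,\|\n\phi\|_{L^2}\qquad\text{for }\phi\in C_c^\infty(\R^n).
\end{equation}
We also need Uhlenbeck's theorem \cite{U2,We}. A connection on a ball with $\|F\|_{L^{2n}}$ small has a Coulomb gauge in which $\|A\|_{W^{1,2n}}\le C\|F\|_{L^{2n}}$.

Part (1) of the next lemma does not assume that $\om$ is small, and this matters for Theorem~\ref{T2}.

\begin{lemma}\label{L:int}
There is $\ep_1>0$ such that the following holds for smooth solutions of \eqref{sys} on a ball $B_4$ with $\ld\le1$ and $m^2=\int_{B_4}e\le\ep_1^2$.
\begin{enumerate}
\item There is a flat connection $A'$ on $B_1$ with $|A-A'|\le Cm$.
\item If also $\int_{B_4}|\om|^2\le\ep_1^2$, then on $B_1$
\[ |\n_A^kF|\le C_k\big(\|F\|_{L^2}+\ld^2\|\om\|_{L^2}\big),\qquad |\n_A^k\om|+|D^k\om|\le C_k\big(\|\om\|_{L^2}+\|F\|_{L^2}\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For balls of radius $s\le1$ centered in $B_3$, \eqref{m1} gives $[F]_s\le Cm/s$. Then \eqref{m3} gives $\ld[\om]_s\le Cm\log(2/s)$. Let $q=C\ld^2|\om|^2$ be the last term of \eqref{BF}, and let $P\ge0$ solve $-\Delta P=q$ in $B_3$ with zero boundary values. For $1<p<\infty$, H\"older's inequality gives
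\[ P(x)^p\le C\Big(\int_{B_3}|x-x'|^{2-n+\frac1{p-1}}q\,dx'\Big)^{p-1}\int_{B_3}|x-x'|^{1-n}q\,dx'. \]
The integral in brackets is at most $C_pm^2$, so $\|P\|_{L^p}\le C_pm^2$.

The function $v=(|F|-P)_+$ satisfies $-\Delta v\le C(1+|F|)(v+P)$. Test with $\eta^2v^{p-1}$, where $p\ge2$ and $\eta$ is a cut-off function. Since $\int(1+|F|)P^p\le C_pm^p$, we get
\[ \int|\n(\eta v^{p/2})|^2\le C_p\int(\eta^2+|\n\eta|^2)v^p+C_p\int|F|\eta^2v^p+C_pm^p. \]
By \eqref{FP} with exponent $3/2$, the middle integral is at most $Cm\int|\n(\eta v^{p/2})|^2$, and it can be absorbed. Finitely many applications of the Sobolev inequality give $\|F\|_{L^{2n}(B_{5/2})}\le Cm$. Uhlenbeck's theorem now gives (1).

For (2), the $L^{2n}$ bound and \eqref{m3} show that $w=|F|+|\om|^2$ satisfies $s^{2-n}\int_{B_s}w\le C\ep_1$ on all balls in $B_2$. Also $-\Delta w\le C(w+w^2)$ by \eqref{Bu} and \eqref{BF}. The usual point-picking argument (see \cite[\S2.3]{CS2}) bounds $w$ on $B_{3/2}$. In the Coulomb gauge, elliptic estimates then bound all derivatives of $A$ and $u$. Viewing \eqref{sys} as a linear elliptic system for $(F,\om)$ gives the second inequality. Its first two equations then give the first.
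\end{proof}

Under \eqref{small} we can rescale the lemma to balls of radius comparable to $r$. At the point $(y,z)$, with $[\,\cdot\,]_{2r}$ taken over $Q_{2r}(y)$, we obtain
\begin{equation}\label{ptw}
r^{k+1}|\n_A^kF|\le C_k\big([F]_{2r}+r[\om]_{2r}\big),\qquad r^{k+1}\big(|\n_A^k\om|+|D^k\om|\big)\le C_k\big([\om]_{2r}+r[F]_{2r}\big).
\end{equation}

\section{Holonomy and the flat model}\label{S:hol}

\subsection{Limit holonomy}
Regard the holonomy around the circles as a section $\mathrm{hol}$ of the bundle of gauge transformations. The standard variation formula gives
\begin{equation}\label{var}
|\n_A\mathrm{hol}|(y,r)\le Cr\int_0^{2\pi}|F|(y,r,\theta)\,d\theta
\end{equation}
for derivatives in $y$ and $r$. The space of conjugacy classes carries the quotient distance.

\begin{lemma}\label{L:hol}
Let $A$ be a smooth connection on $Q^*_\rho$ with $F\in L^2$. There is a class $[h]$ such that, for almost every $y$ and all $r<\rho$,
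\begin{equation}\label{holb}
\dist\big(\Hol(A;y,r),[h]\big)\le C\int_{|z|<r}|F|(y,z)\,dz<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $y$ we have $F(y,\cdot)\in L^1$, and \eqref{var} gives a limit $[h(y)]$ satisfying \eqref{holb}. Let $f$ be a Lipschitz function of conjugacy classes. By \eqref{var},
\[ \frac1t\int_t^{2t}\!\!\int\big|\n_yf(\Hol(A;y,r))\big|\,dy\,dr\le\frac Ct\int_{r<2t}|F|\le C\|F\|_{L^2(r<2t)}\longrightarrow0 \]
as $t\to0$. So $f([h(y)])$ is constant almost everywhere. Countably many such $f$ separate the classes.
\end{proof}

\subsection{The flat model}
We say that a function $V\ge0$ is \emph{$\ka$-small} on a cylinder $Q$ if
\[ V\le\ka/r\qquad\text{and}\qquad\|V\phi\|_{L^2}\le\ka\|\n\phi\|_{L^2}\quad\text{for all }\phi\in C^\infty_c(Q^*). \]
For $0<\tau\le1$, the function $r^{\tau-1}$ is $C\rho^\tau$-small on $Q_\rho(x)$, by the Sobolev inequality on the normal discs.

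In this subsection we only assume the following consequence of \eqref{small}:
\begin{equation}\label{M}
\rho^{4-n}\int_{Q_\rho(x)}e\le C\ep^2\qquad\text{whenever }Q_\rho(x)\subset Q_{50}.
\end{equation}
For $|y|\le1$ and $s\le2$ define
\[ m(y,s)=\Big(s^{-n}\int_{Q_{10s}(y)}e\Big)^{1/2}\le C\ep s^{-2}. \]

\begin{proposition}\label{P:flat}
Let $(A,u)$ solve \eqref{sys}, satisfy \eqref{M} and have limit holonomy $[h]$. If $\ep$ is small in terms of $[h]$, there is a flat connection $A_0$ on $Q_1^*$ with holonomy $h$ such that $a=A-A_0$ satisfies
\begin{equation}\label{abound}
|a|(y,z)\le CI(y,r),\qquad I(y,r)=\int_r^2m(y,s)\,ds.
\end{equation}
Moreover, $|a|$ is $C\ep$-small on $Q_1$.
\end{proposition}

\begin{proof}
We write $m=m(y,r)$. Note that $rm\le CI$ and $r^2m\le C\ep$.

\emph{Step 1: regularization.}
Cover $Q_3^*$ by balls $W_j$ of radius $r(x_j)/100$ about points $x_j$, with bounded overlap. Take a subordinate partition of unity with $|\n\chi_j|\le C/r$. Let $A_j$ be the flat connection on $W_j$ given by Lemma~\ref{L:int}(1), and put $\tilde A=\sum\chi_jA_j$. On $W_k$ the differences $c_j=A_j-A_k$ satisfy $d_{A_k}c_j=-\frac12[c_j,c_j]$, so $|F_{\tilde A}|\le C\max_j(|c_j|/r+|c_j|^2)$. Hence
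\begin{equation}\label{tilde}
|A-\tilde A|\le Crm,\qquad|F_{\tilde A}|\le Cm
\end{equation}
at all points $(y',z)$ with $|y'-y|\le|z|=r\le1$.

We can choose such a $y'$ for which \eqref{holb} holds with right side at most $Cr^2m$. Compare $A$ with $\tilde A$ on the circle at $y'$, and then move the circle to $y$ using \eqref{var} for $\tilde A$. This gives
\begin{equation}\label{near}
\dist\big(\Hol(\tilde A;y,r),[h]\big)\le Cr^2m\le C\ep.
\end{equation}

\emph{Step 2: reduction of the structure group.}
Let $L$ be the centralizer of $h$, with Lie algebra $\fl=\ker(\Ad_h-1)$. The normal space to the conjugacy class at $h$ is $h\fl$. So $(k,\xi)\mapsto kh\exp(\xi)k^{-1}$ identifies a neighborhood of the zero section in $G\times_L\fl$ with a tubular neighborhood of the class.

Let $\Pi=\{\theta=0,\ |y|\le1,\ 0<r\le1\}$. By \eqref{near}, the frames over $\Pi$ in which the holonomy of $\tilde A$ has the form $\tilde h=h\exp\xi$, with $\xi\in\fl$ small, form a smooth principal $L$-subbundle. Moreover $|\xi|\le Cr^2m$. Split $\tilde A|_\Pi=B+b$, where $B$ is an $L$-connection and $b$ takes values in $\fl^\perp$. Then
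\[ (\n_{\tilde A}\tilde h)\tilde h^{-1}=(\n_B\exp\xi)\exp(-\xi)+(1-\Ad_{\tilde h})b. \]
The two terms lie in $\fl$ and $\fl^\perp$ respectively, and $1-\Ad_{\tilde h}$ is uniformly invertible on $\fl^\perp$. Thus \eqref{var} and \eqref{tilde} give $|\n_B\xi|+|b|\le Crm$. Since $F_B$ is the $\fl$-component of $F_{\tilde A}-\frac12[b,b]$, we also get $|F_B|\le Cm$.

\emph{Step 3: the gauge.}
Choose a section $\sigma$ of the $L$-bundle which is $B$-parallel along the rays from $y=0$ in the face $r=1$, and along the lines $y=\mathrm{const}$. In this section
\[ |B|\le C\sup_{|y'|\le1}m(y',1)+C\int_r^1m(y,s)\,ds\le CI, \]
because $m(y',1)\le Cm(y,s)$ for $\frac32\le s\le2$. Consequently $|d\xi|\le CI$.

Extend $\sigma$ to all $\theta\in\R$ by $\tilde A$-parallel transport along the circles. For $0\le\theta\le2\pi$, the connection form of $\tilde A$ in this frame has no $d\theta$ component, and its $\theta$-derivative is $\iota_{\p_\theta}F_{\tilde A}$. So it is bounded by $CI$.

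We have $\sigma(\theta+2\pi)=\sigma(\theta)h\exp\xi$. Since $h$ commutes with $\exp(t\xi)$, the frame $\sigma_0=\sigma\exp(-\theta\xi/2\pi)$ satisfies $\sigma_0(\theta+2\pi)=\sigma_0(\theta)h$. Declaring $\sigma_0$ parallel defines a flat connection $A_0$ with holonomy $h$. The change of frame contributes at most $C(|d\xi|+|\xi|/r)\le CI$. Together with \eqref{tilde}, this proves \eqref{abound}.

\emph{Step 4: smallness.}
Clearly $I\le C\ep/r$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $e\mathbf 1_{Q_{25}}$. At $x=(y,z)$ we have $m(y,s)\le C\min\{\ep s^{-2},\mathcal M(x)^{1/2}\}$ for $s\ge r$. Integrating in $s$, as in Hedberg's inequality \cite{He}, gives
\[ I^2\le C\ep\,\mathcal M^{1/2}. \]
By \eqref{M} and the interior case of \eqref{m1}, $\int_{B_s}e\mathbf1_{Q_{25}}\le C\ep^2s^{n-4}$ for all balls with $s\le2$.

Fix a ball $B_s$ with $s\le1$. The part of $e$ outside $B_{2s}$ contributes at most $C\ep^2s^{-4}$ to $\mathcal M$ on $B_s$. The part inside is controlled by the weak $(1,1)$ inequality. Hence $s^{-n}\int_{B_s}\mathcal M^{3/4}\le C(\ep^2s^{-4})^{3/4}$, and so
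\[ s^{3-n}\int_{B_s\cap Q_1}I^3\le C\ep^3. \]
Now apply \eqref{FP} with $p=3/2$.
\end{proof}

\section{Decay estimates of twisted forms}\label{S:lin}

Let $E$ be a flat Euclidean vector bundle over $Q_\rho^*(x)$ with holonomy $\mathsf h$, and let $\de=\de(\mathsf h)$. In this section $d$ is the flat exterior derivative, and $d^*$, $d_0^*$ are its adjoints for $g$, $g_0$. We consider $E$-valued forms $\psi$ of degree one or two.

Split $E=E^0\oplus E^1$, where $E^0$ is the trivial subbundle fixed by $\mathsf h$. On each circle, the eigenvalues of $\n_\theta$ have the form $i\nu$, and $|\nu|\ge\de$ unless $\nu=0$. The value $0$ does not occur on $E^1$. The Lie derivative $\mathcal L=d\iota_{\p_\theta}+\iota_{\p_\theta}d$ acts as $\n_\theta$ on the coefficients in the coframe $dy_i,dr,rd\theta$. So on $E^1$-valued forms we can define $\mathcal K=\mathcal L^{-1}\iota_{\p_\theta}$. It satisfies
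\begin{equation}\label{K}
d\mathcal K+\mathcal Kd=1,\qquad \int_0^{2\pi}|\mathcal K\psi|^2d\theta\le\frac{r^2}{\de^2}\int_0^{2\pi}|\psi|^2d\theta,
\end{equation}
and it preserves $C_c^\infty(Q_\rho^*(x))$.

\subsection{Harmonic forms}
We call $H$ \emph{harmonic} if $H\in L^2$ and $dH=d_0^*H=0$ away from $\Si$. For a 2-form, $H^\flat$ denotes the collection of components $H_{y_iy_j}$ and $H_{z_1z_2}$.

\begin{lemma}\label{L:harm}
If $H$ is harmonic on $Q^*_\rho$, then on $Q_{\rho/2}^*$
\[ \rho|H|\le C(r/\rho)^{\de-1}[H]_\rho,\qquad\rho|H^\flat|\le C[H]_\rho. \]
In particular, $[H]_s\le C(s/\rho)^\de[H]_\rho$ for $s\le\rho$.
\end{lemma}

\begin{proof}
Assume $\rho=1$ and $\|H\|_{L^2}=1$. Since $\Si$ has zero capacity, the $E^0$-component is weakly closed and coclosed across $\Si$, hence smooth. So let $H$ take values in $E^1$. Then $H=d\mathcal KH$.

Let $\eta$ be a rotation invariant cut-off function in $Q_1$. Let $\chi_t(r)$ vanish for $r<t$ and equal $1$ for $r>2t$, with $|\chi_t'|\le C/t$. Test $d_0^*H=0$ with $\eta^2\chi_t\mathcal KH$. By \eqref{K}, the term containing $\chi_t'$ is at most $C\int_{r<2t}|H|^2$, which tends to zero. We obtain
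\begin{equation}\label{cacc}
\int\eta^2|H|^2\le C\int r^2|\n\eta|^2|H|^2.
\end{equation}
Interior estimates for harmonic functions bound $r\p_yH$ in $L^2$ on smaller cylinders. Applying \eqref{cacc} to difference quotients in $y$ therefore bounds $\p_yH$ in $L^2$ on smaller cylinders. This form is again harmonic, so the argument can be repeated. By the Sobolev embedding in $y$, every $\p_y^kH(y,\cdot)$ is bounded in $L^2(|z|<\frac34)$, uniformly for $|y|\le\frac34$.

Fix $y$, and let $v$ be a Cartesian component of $H(y,\cdot)$. Then $\Delta_zv=f$ on the punctured disc, where $f=-\Delta_yH$ is bounded in $L^2$. Hardy's inequality $\de\|w/r\|_{L^2}\le\|\n w\|_{L^2}$ holds for $E^1$. So there is a finite energy solution of $\Delta_zw=f$ with $\|w/r\|_{L^2}\le C$. The Fourier modes of $v-w$ are
\[ \big(c_\nu r^{|\nu|}+c_\nu'r^{-|\nu|}\big)e^{i\nu\theta}. \]
Square integrability forces $c'_\nu=0$ unless $|\nu|<1$, and in that case $|\nu|\le1-\de$. By orthogonality of the modes,
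\[ \int_{|z|<s}|v|^2dz\le Cs^{2\de}. \]
The mean value inequality now gives $|H|\le Cr^{\de-1}$, and in the same way $|\p_yH|\le Cr^{\de-1}$.

Finally, the equations $dH=0$ and $d_0^*H=0$ express the $z$-derivatives of $H_{y_iy_j}$ and of $H_{z_1z_2}$, respectively, through $\p_yH$. Integrating in $r$ bounds $H^\flat$.
\end{proof}

\subsection{Approximation and iteration}
Let $\psi\in L^2$ be smooth away from $\Si$ and satisfy
\begin{equation}\label{lin}
|d\psi|+|d^*\psi|\le V|\psi|+q.
\end{equation}

\begin{lemma}\label{L:app}
If $V$ is $\ka$-small on $Q_\rho(x)$, there is a harmonic form $H$ on $Q_\rho^*(x)$ with
\[ [\psi-H]_\rho\le C(\ka+\ld\rho)[\psi]_\rho+C\rho[q]_\rho. \]
\end{lemma}

\begin{proof}
Use the $L^2$ product of $g_0$, and put $N=(\ka+\ld\rho)\|\psi\|+\rho\|q\|$. We claim that
\begin{equation}\label{claim}
|\langle\psi,d\phi\rangle|\le CN\|d\phi\|\qquad\text{for all forms }\phi\in C_c^\infty(Q_\rho^*(x)).
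\end{equation}
By \eqref{metric} and \eqref{lin}, every such form $\phi'$ satisfies
\begin{equation}\label{test}
|\langle\psi,d\phi'\rangle|\le C\ld\rho\|\psi\|\|d\phi'\|+C\|\psi\|\|V\phi'\|+C\|q\|\|\phi'\|.
\end{equation}

If $\phi$ takes values in $E^1$, choose $\phi'=\mathcal Kd\phi$. Then $d\phi'=d\phi$ and $\|\phi'/r\|\le C\|d\phi\|$, and \eqref{claim} follows from $V\le\ka/r$.

If $\phi$ takes values in $E^0$, we use the Bogovski\u{\i} operator \cite{CM}. On the convex domain $Q_\rho(x)$ it provides $\phi'\in W_0^{1,2}$ with $d\phi'=d\phi$ and $\|\n\phi'\|\le C\|d\phi\|$. The right side of \eqref{test} is at most $CN\|\n\phi'\|$ on $C_c^\infty(Q_\rho^*(x))$, and this space is dense in $W_0^{1,2}$. So \eqref{claim} holds in this case too.

The same argument for the Euclidean Hodge dual of $\psi$ gives $|\langle\psi,d_0^*\phi\rangle|\le CN\|d_0^*\phi\|$. The closures of $dC_c^\infty$ and $d_0^*C_c^\infty$ are orthogonal. Define $\psi-H$ to be the projection of $\psi$ onto their sum.
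\end{proof}

\begin{proposition}\label{P:it}
Let \eqref{lin} hold on $Q^*_{\rho_0}(x)$, and let $\rho\le\rho_0\le1$. The constants $C$ below may depend on $\rho_0$, $\de'$, $\tau$ and $C'$.
\begin{enumerate}
\item For $0<\de'<\de$ there is $\ka_0>0$ such that, if $V$ is $\ka_0$-small and $\ld\rho_0\le\ka_0$, then
\[ [\psi]_\rho\le C\rho^{\de'}\Big([\psi]_{\rho_0}+\sup_{\rho\le s\le\rho_0}s^{1-\de'}[q]_s\Big). \]
\item Let $0<\tau\le\de$. If $V\le C'r^{\tau-1}$, $[\psi]_{\rho_0}\le N$ and $s[q]_s\le Ns^{\de+\tau}$ for all $s\le\rho_0$, then $[\psi]_\rho\le CN\rho^\de$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{L:harm} and~\ref{L:app} give, for $0<\vartheta<1$,
\[ [\psi]_{\vartheta s}\le C\big(\vartheta^\de+\vartheta^{1-n/2}\ka_0\big)[\psi]_s+C\vartheta^{1-n/2}s[q]_s. \]
Choose first $\vartheta$ and then $\ka_0$ so that the first coefficient is at most $\frac12\vartheta^{\de'}$. Iteration proves (1).

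In (2), $V$ is $Cs^\tau$-small on $Q_s(x)$. So (1) applies below a fixed radius and gives $[\psi]_s\le CNs^{\de-\tau/2}$. Let $H_j$ be the harmonic approximation at radius $\rho_j=2^{-j}\rho_0$. Then
\[ [\psi-H_j]_{\rho_j}+[H_{j+1}-H_j]_{\rho_{j+1}}\le CN\rho_j^{\de+\tau/2}. \]
Apply Lemma~\ref{L:harm} to $H_0$ and to each difference $H_{i+1}-H_i$. This gives
\[ [\psi]_{\rho_j}\le CN\sum_{i\le j}(\rho_j/\rho_i)^\de\rho_i^{\de+\tau/2}\le CN\rho_j^\de.\qedhere \]
\end{proof}

\section{Decay estimates of YMH fields}\label{S:main}

Fix the flat connection $A_0$ of Proposition~\ref{P:flat}, and let $d$ be its exterior derivative. We work on a cylinder $Q$ about $x_0$, which will be shrunk finitely many times by factors independent of $\ep$ and $\ld$. The cylinders $Q_\rho(x)$ have $x\in\Si\cap Q$ and $\rho\le\rho_0$, where $\rho_0$ is a small constant of the same kind. By \eqref{sys},
\begin{align}
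|dF|+|d^*F|&\le C|a||F|+C\ld^2|\om|,\label{eF}\\
|d\om|+|d^*\om|&\le C(|a|+|\om|)|\om|+C|F|.\label{eu}
\end{align}

\subsection{Preliminary decay of the curvature}
Since $|a|$ is $C\ep$-small, Proposition~\ref{P:it}(1) applies to \eqref{eF} and gives
\begin{equation}\label{Fdec}
[F]_\rho\le C\rho^{\de_G/2}\Big([F]_{\rho_0}+\ld^2\sup_{\rho\le s\le\rho_0}[\om]_s\Big).
\end{equation}
So far we have used only \eqref{M}. For the rest of this section we assume \eqref{small}. Then $[\om]_\rho\le C\ep$ and $[F]_\rho\le C\ep\rho^{\de_G/2}$, so $m(y,s)\le C\ep/s$. From \eqref{ptw} and \eqref{abound} we get
\begin{equation}\label{crude}
|F|\le\frac{C\ep}r,\qquad |D^k\om|\le\frac{C_k\ep}{r^{k+1}},\qquad |a|\le C\ep\log\frac2r\le\frac{C\ep}{\sqrt r}.
\end{equation}

\subsection{Higher integrability of $\n_Au$}
The bound $|\om|\le C\ep/r$ does not make $|\om|$ small in our sense, because Hardy's inequality fails in codimension two. The next lemma closes this gap. Let $\de_K=\de(h|_{\R^K})$.

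\begin{lemma}\label{L:high}
The function $|\om|$ is $C\ep$-small on $Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: a differential inequality for the angular energy.}
Let $\zeta=\p_\theta$ and $v=\om(\zeta)$. Then $|D^kv|\le C_k\ep r^{-k}$. In the formula
\[ D^*Dv=(D^*D\om)(\zeta)-2\sum_i(D_i\om)(\n_i\zeta)+\om(\n^*\n\zeta), \]
the symmetric part of $\n\zeta$ is $O(r)$ by \eqref{metric}. The antisymmetric part is bounded, and it pairs with $d_A\om=F\cdot u$. So \eqref{Bu} and \eqref{crude} give $|D^*Dv|\le C\ep^2r^{-2}|v|+C\ep/r$.

Let $\Delta'$ be the Laplacian of $g'$. Then $|(\Delta-\Delta')|v|^2|\le C\ep^2/r$, and therefore
\begin{equation}\label{ang}
\Delta'|v|^2\ge r^{-2}\big(|D_\zeta v|^2-C\ep^2|v|^2\big)-C\ep^2/r.
\end{equation}

On each circle $v=\n^{A_0}_\zeta u+a(\zeta)u$, with $|a(\zeta)|\le C\ep\sqrt r$. Hence the projection of $v$ to $\ker\n_\zeta^{A_0}$ is $O(\ep\sqrt r)$. Also $|\n^{A_0}_\zeta v-D_\zeta v|\le C|v|^2+C|a(\zeta)||v|\le C\ep|v|$. Put
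\[ \Theta(y,r)=\int_0^{2\pi}|v|^2d\theta\le C\ep^2. \]
The Poincar\'e inequality on the circle gives
\[ \Theta\le C\de_K^{-2}\int_0^{2\pi}|D_\zeta v|^2d\theta+C\ep^2\Theta+C\ep^2r. \]
Since $\Delta'$ commutes with rotations, \eqref{ang} yields a constant $c_0>0$ such that, for small $\ep$,
\[ \Delta'\Theta-c_0r^{-2}\Theta\ge-C\ep^2/r. \]

\emph{Step 2: decay of the angular energy.}
Choose $0<\ga\le\frac14$ with $8\ga^2\le c_0$. For $t>0$ and a point $y_0$ of $\Si$, consider
\[ W=C_1\ep^2\big(r^{2\ga}+|y-y_0|^2\big)+tr^{-2\ga}. \]
We have $\Delta'W-c_0r^{-2}W\le C_1\ep^2(C-\frac12c_0r^{2\ga-2})$. Fix a small cylinder about $y_0$, and then take $C_1$ large. The right side is then at most $-C\ep^2/r$. Moreover $W\ge\Theta$ on the boundary of the cylinder and near $\Si$. By the maximum principle $\Theta\le W$. Letting $t\to0$ gives
\begin{equation}\label{Theta}
\Theta(y_0,r)\le C\ep^2r^{2\ga}.
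\end{equation}

\emph{Step 3: the Pohozaev identity.}
Write $N_r=|\om(\p_r)|^2$, $N_\theta=|v|^2/|\zeta|^2$ and $N_y=|\om|^2-N_r-N_\theta\ge0$. Let $\eta$ be a cut-off function in $Q_{2\rho}(x)$, equal to $1$ on $Q_\rho(x)$, with $|\n\eta|\le C/\rho$. For $0<t<\rho$ put
\[ \chi=\max\{r,t\}^{-\ga},\qquad Y=\eta\chi\,r\p_r. \]
Since $Y=O(r)$ and $T_u\in L^1$, cutting off near $\Si$ produces no boundary term. Thus
\[ \Big|\int\langle T_u,\n Y\rangle\Big|\le C\int|Y||F||\om|\le C\ep^2\rho^{n-1-\ga}. \]
Now $r\p_r=\n(r^2/2)$, and the Hessian of $r^2/2$ is $|dz|^2+O(r)$. Therefore
\[ \langle T_u,\n Y\rangle=\eta\chi N_y+\tfrac12\eta\,r\chi'\,(N_y+N_\theta-N_r)+O(\rho^{-\ga}|\om|^2). \]
For $r<t$ the main terms are non-negative. For $r>t$ they equal
\[ \eta r^{-\ga}\big((1-\tfrac\ga2)N_y+\tfrac\ga2N_r-\tfrac\ga2N_\theta\big). \]
By \eqref{Theta}, $\int\eta r^{-\ga}N_\theta\le C\ep^2\rho^{n-2+\ga}$. Letting $t\to0$ and using $[\om]_{2\rho}\le C\ep$, we conclude that
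\[ \int_{Q_\rho(x)}r^{-\ga}|\om|^2\le C\ep^2\rho^{n-2-\ga}. \]

Since $|\om|\le C\ep/r$, it follows that
\[ \int_{B_s\cap Q}|\om|^{2+\ga}\le C\ep^{2+\ga}s^{n-2-\ga} \]
for all balls. Indeed, a ball either lies in a cylinder of comparable radius, or satisfies $r\ge s$ throughout. Now apply \eqref{FP} with $p=1+\ga/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Put $\tau=\frac12\min\{\de_G,\de_K\}$.

\emph{Step 1: the limit along $\Si$.}
By Lemma~\ref{L:high}, Proposition~\ref{P:it}(1) applies to \eqref{eu} and gives $[\om]_\rho\le C\ep\rho^\tau$. Together with \eqref{Fdec}, \eqref{ptw} and \eqref{abound}, this gives
\begin{equation}\label{tau}
r^k\big(|\n_A^kF|+|\n_A^k\om|\big)\le C_k\ep r^{\tau-1},\qquad|a|\le C\ep.
\end{equation}
In an $A_0$-parallel frame, $u$ is a map of $(y,r,\theta)$ with $u(\theta+2\pi)=h^{-1}u(\theta)$ and $|du|\le C\ep r^{\tau-1}$. It therefore has a limit $p(y)$ as $r\to0$. The limit is independent of $\theta$, so it is fixed by $h$. Moreover $|u-p(x_0)|\le C\ep$ on $Q^*$.

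\emph{Step 2: the sharp exponents.}
By \eqref{tau}, Proposition~\ref{P:it}(2) applies to \eqref{eF} and gives $[F]_\rho\le C\ep\rho^{\de_G}$.

The space $T_{p(x_0)}M\subset\R^K$ is invariant under $h$, so it defines a flat subbundle. Let $\psi$ be the orthogonal projection of $\om$ to this subbundle. The projection commutes with $d$ and $d^*$. Also $|\om|\le2|\psi|$, because $u$ is close to $p(x_0)$. So \eqref{eu} gives
\[ |d\psi|+|d^*\psi|\le Cr^{\tau-1}|\psi|+C|F|. \]
Proposition~\ref{P:it}(2) now yields $[\om]_\rho\le C\ep\rho^{\de_M}$. Statement (2) follows from \eqref{ptw}.

\emph{Step 3: bounded components of the curvature.}
Fix $x\in\Si\cap Q$. Let $H_j$ be the harmonic approximation of $F$ on $Q_{\rho_j}(x)$, where $\rho_j=2^{-j}\rho_0$. As $a$ is bounded, Lemma~\ref{L:app} gives $[F-H_j]_{\rho_j}\le C\ep\rho_j^{1+\tau}$. Applying Lemma~\ref{L:harm} to $H_0$ and to the differences, we get
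\[ |H_j^\flat|\le C\ep\sum_{i\le j}\rho_i^\tau\le C\ep\qquad\text{on }Q^*_{\rho_j/2}(x). \]
Consider a point $(0,z)$ with $\rho_j/8<r\le\rho_j/4$. On the ball of radius $r/4$ about it, \eqref{tau} and \eqref{metric} give $|(d+d_0^*)(F-H_j)|\le C\ep r^{\tau-1}$. Interior estimates imply $|F-H_j|\le C\ep r^\tau$ at this point. Hence $|F^\flat|\le C\ep$. Passing to other Fermi coordinates changes this bound only by a constant factor and a term $O(r|F|)$.

\emph{Step 4: tangential derivatives of $u$.}
Pull $(A,u,g)$ back by the translation $y_i\mapsto y_i+t$, for small $t>0$, and identify the fibers by parallel transport. This gives a solution $(A+a_t,u_t,g_t)$ with $|g_t-g|_{C^1}\le Ct$. The form $a_t$ is the integral of the translates of $\iota_{\p_{y_i}}F$. By \eqref{tau},
\[ |a_t|+r|\n_Aa_t|\le C\ep tr^{\tau-1}. \]
Hence, as sections of $\PP\times_G\R^K$,
\[ \n_A^*\n_Au=\nu,\qquad \n_A^*\n_Au_t=\nu_t+O(\ep tr^{\tau-2}), \]
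where $\nu$ and $\nu_t$ are normal to $M$ at $u$ and $u_t$, and have size at most $C\ep^2r^{2\tau-2}$.

A chord of $M$ of length $w$ has normal component $O(w^2)$ at both ends. So $w=|u_t-u|$ satisfies
\[ -\Delta w\le C\ep^2r^{2\tau-2}w+C\ep tr^{\tau-2} \]
weakly on $Q^*$. For small $\ld$ we have $\Delta r^\tau\ge\frac12\tau^2r^{\tau-2}$. Put $w_1=w+C_2\ep tr^\tau$ with $C_2$ large, and $\varphi=2-r^\tau$. For small $\ep$,
\[ \dv\big(\varphi^2\n(w_1/\varphi)\big)=\varphi\Delta w_1-w_1\Delta\varphi\ge0. \]
The function $w_1/\varphi$ is bounded and lies in $W^{1,2}$, so this inequality holds across $\Si$. Moser's estimate bounds $w_1$ on a smaller cylinder by $C\|w_1\|_{L^2}\le C\ep t$. Letting $t\to0$ gives $|\om(\p_{y_i})|\le C\ep$.

This proves (3). Since $a$ is bounded, it also shows that $p$ is Lipschitz, which completes (1). Returning to the original metric finishes the proof. \qed

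\section{Partial regularity and compactness}\label{S:stat}

\begin{proof}[Proof of Theorem~\ref{T2}]
(1) It suffices to check \eqref{stat} near a regular point, where Theorem~\ref{T1} applies. Let $Y$ be tangent to $\Si$, so that its $\p_z$-components are $O(r)$. Up to terms $O(re)$, each term of $T(\p_r,Y)$ contains one of the bounded factors in Theorem~\ref{T1}(3). Thus $|T(\p_r,Y)|\le Cr^{\tau-1}$ for some $\tau>0$. With $\chi_t$ as in Lemma~\ref{L:harm},
\[ \int\chi_t\langle T,\n Y\rangle=-\int\chi_t'\,T(\p_r,Y)=O(t^\tau). \]
Now let $t\to0$.

(2) After normalization, the hypothesis reads $\int_{Q_{100}}e\le C\ld^2\ep^2$. By \eqref{m1}, condition \eqref{M} holds, and so \eqref{Fdec} is available. For $x\in\Si\cap Q$ put
\[ \Lambda=\sup_{\rho\le s\le\rho_0}[\sqrt e\,]_s<\infty. \]
Since $\ld[\om]_s\le\Lambda$, \eqref{Fdec} gives $[F]_s\le C\ld s^{\de_G/2}(\ep+\Lambda)$ for $\rho\le s\le\rho_0$. Balls and cylinders are comparable, so we may insert this into \eqref{m2}. We obtain
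\[ \Lambda^2\le C\ld^2\ep^2+C\ld^2\Lambda^2. \]
For small $\ld$ this gives $\Lambda\le C\ld\ep$, independently of $\rho$. Hence $[F]_\rho+[\om]_\rho\le C\ep$ at all scales. This implies \eqref{small}, with $C\ep$ in place of $\ep$, on a smaller ball.

It follows that the energy has positive $(n-2)$-dimensional lower density at each point of $S$. For an integrable function, such points form an $\HH^{n-2}$-null set.

(3) When $M$ is a point, \eqref{m1} gives \eqref{small} directly, and the density argument works in dimension $n-4$. If $n\le4$, then \eqref{small} holds on all sufficiently small balls because $F\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Pass to a subsequence for which $|F_{A_i}|^2dv$ converges weakly to a measure $\mu$. Choose $\ep_2$ below the thresholds of Lemma~\ref{L:int} and Theorem~\ref{T2}(3), and let
\[ Z=\Big\{x:\ \liminf_{\rho\to0}\rho^{4-n}\mu\big(\overline{B_\rho(x)}\big)\ge\ep_2^2\Big\}. \]
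Vitali's covering lemma gives (1). Near a point outside $Z$, those two results give
\[ r^k|\n_{A_i}^kF_{A_i}|\le C_kr^{\de-1}\qquad\text{for all large }i, \]
where $\de>0$ is the least of the exponents $\de_G$ along $\Si$. There $\mu(B_\rho)\le C\rho^{n-2}$, so $Z$ is closed. Uhlenbeck's gauges and the usual patching argument \cite{U2,We} give (2).

The curvature bound passes to $A_\infty$, and dominated convergence gives the convergence of the energy densities. Finally, by \eqref{holb}, the distance from $\Hol(A_i;y,r)$ to the limit holonomy is at most $Cr^{1+\de}$, uniformly in $i$. The same is then true of $A_\infty$.
\end{proof}

\section{Optimal examples}\label{S:ex}

We use the known spherically symmetric hyperbolic monopoles \cite{At,Ca}. The space $\R^4\setminus\R^2$ is conformal to $\mathbb H^3\times S^1$. An $SU(2)$ monopole $(B,\Phi)$ on $\mathbb H^3$ gives an instanton $B+\Phi\,d\theta$ on it. Let $t$ be the distance to a point of $\mathbb H^3$. In the symmetric ansatz $\mathrm{ad}\,\Phi$ has eigenvalues $0$ and $\pm if(t)$, and the Bogomolny equations become
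\[ W'=-Wf,\qquad f'=\frac{1-W^2}{\sinh^2t}. \]
For $0<\beta\le\frac12$ they are solved by
\[ f=(1+\beta)\coth\big((1+\beta)t\big)-\coth t,\qquad W=\frac{(1+\beta)\sinh t}{\sinh((1+\beta)t)}. \]
Since $f\to\beta$, the resulting connection $A_\beta$ has $\de_G=\beta$. In the hyperbolic metric, $|F|^2$ is a constant multiple of $f'^2+2W^2f^2/\sinh^2t$. On bounded sets, $r$ is comparable to $e^{-t}$ as $r\to0$. So in the Euclidean metric
\[ |F_{A_\beta}|\approx r^{-2}e^{-(1+\beta)t}\approx r^{\beta-1}. \]

Now let $G$ be connected and $h$ non-central. Choose a maximal torus containing $h$ and a root on which $\de_G$ is attained. Put $A_{\de_G}$ into the corresponding root subgroup. Its limit holonomy can be arranged to differ from $h$ by an element in the kernel of the root. This element commutes with the root subgroup, so we may twist by the flat connection which it defines. Pulling back to $\R^n$ shows that the exponent $\de_G$ is optimal for every such pair $(G,h)$ and every $n\ge4$.

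For the other exponent, let $\beta\in(0,\frac12]$ be rational. Let $G$ be the finite group generated by the rotation of $M=\mathbb C\cup\{\infty\}$ through the angle $2\pi\beta$. Then $u(y,z)=z^\beta$ is a YMH field in any dimension, with $\de_M=\beta$ and $|\n u|\approx r^{\beta-1}$.

Finally, the total energy of $A_\beta$ on $\R^4$ is a constant multiple of
\[ \int_0^\infty\big(f'^2\sinh^2t+2W^2f^2\big)\,dt=\big[f(1-W^2)\big]_0^\infty=\beta. \]
All dilations of $A_\beta$, pulled back to $\R^n$, therefore satisfy \eqref{small} with $\ep^2=C\beta$. They concentrate along $\Si$, so they cannot obey the estimates of Theorem~\ref{T1} uniformly. Hence, for $SU(2)$ and $n\ge4$, the threshold must satisfy $\ep_0^2\le C\de_G$. We do not know whether a threshold of this order is sufficient.

\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, \emph{Magnetic monopoles in hyperbolic spaces}, in: Vector bundles on algebraic varieties (Bombay, 1984), 1--33.
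\bibitem{Bi} O. Biquard, \emph{Sur les fibr\'es paraboliques sur une surface complexe}, J. London Math. Soc. 53 (1996).
\bibitem{Ca} A. Chakrabarti, \emph{Construction of hyperbolic monopoles}, J. Math. Phys. 27 (1986).
\bibitem{Chg} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem{Ch} B. Chen, \emph{Removable singularities of Yang-Mills-Higgs fields in higher dimensions}, arXiv:2603.11926.
\bibitem{CS1} B. Chen and C. Song, \emph{Isolated singularities of Yang-Mills-Higgs fields on surfaces}, arXiv:1907.07092.
\bibitem{CS2} B. Chen and C. Song, \emph{Isolated singularities of 3-dimensional Yang-Mills-Higgs fields}, arXiv:2406.16276.
\bibitem{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990).
\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010).
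\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983).
\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology 32 (1993).
\bibitem{MS} J. D. Moore and R. Schlafly, \emph{On equivariant isometric embeddings}, Math. Z. 173 (1980).
\bibitem{Na} H. Nakajima, \emph{Compactness of the moduli space of Yang-Mills connections in higher dimensions}, J. Math. Soc. Japan 40 (1988).
\bibitem{Pr} P. Price, \emph{A monotonicity formula for Yang-Mills fields}, Manuscripta Math. 43 (1983).
\bibitem{Ra} J. R{\aa}de, \emph{Singular Yang-Mills fields. Local theory I, II}, J. Reine Angew. Math. 452 and 456 (1994).
\bibitem{Ri} T. Rivi\`ere, \emph{Applications harmoniques de $B^3$ dans $S^2$ ayant une ligne de singularit\'es}, C. R. Acad. Sci. Paris 313 (1991).
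\bibitem{SaU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981).
\bibitem{SS} L. M. Sibner and R. J. Sibner, \emph{Classification of singular Sobolev connections by their holonomy}, Comm. Math. Phys. 144 (1992), 337--350.
\bibitem{SmU} P. Smith and K. Uhlenbeck, \emph{Removability of a codimension four singular set for solutions of a Yang-Mills-Higgs equation with small energy}, arXiv:1811.03135.
\bibitem{So} C. Song, \emph{Convergence of Yang-Mills-Higgs fields}, Math. Ann. 366 (2016).
\bibitem{TT} T. Tao and G. Tian, \emph{A singularity removal theorem for Yang-Mills fields in higher dimensions}, J. Amer. Math. Soc. 17 (2004).
\bibitem{Ti} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).
\bibitem{U1} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982).
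\bibitem{U2} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).
\bibitem{We} K. Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, 2004.
\end{thebibliography}

\end{document}
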